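# Accuracy of estimation of parameters of gravitational-wave signals from neutron stars with wandering spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how accurately a spinning neutron star can be located from its gravitational waves when its phase is not a polynomial in time. Our formulae for the Fisher information hold at every signal-to-noise ratio $d$. In them $d^2$ is replaced by $\rho^2$, the part of the signal power that can be recovered from the data. For arbitrary Gaussian spin wandering we derive an identity that sharpens the hybrid Cramér–Rao bound, by a factor that can be arbitrarily large. For a spin evolution of unknown law, with a line narrower than the sidereal frequency, we obtain the exact Fisher matrix for the position of the two-component, amplitude-modulated signal. We show that $\rho^2$ is at least twice the Kullback–Leibler divergence between signal and noise, so detectability alone guarantees information about the position. We construct an estimator that needs no model of the spin, attains the worst-case bound, and has smaller errors than the semicoherent $\mathcal F$-statistic. In the 120-day, four-spindown example of Jaranowski and Królak, allowing an arbitrary phase on every day enlarges the error box by a factor of only about 1.8.

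## 1 Introduction

Jaranowski and Królak [1] computed the errors with which interferometers can measure the position, frequency and spindowns of a neutron star. They used the signal model of [2], in which the intrinsic phase is a polynomial, and inverted the Fisher matrix numerically. Later work added detector networks, better coordinates, data gaps and varying noise [3–5], but kept a deterministic phase. Real neutron stars show timing noise and glitches. The resulting loss of sensitivity has been measured with pulsar ephemerides and injections [6, 7], and the sky response of a frequency-tracking search has been mapped with injections [8]. We know of no exact result for the accuracy that remains. The general tool for such problems is the hybrid Cramér–Rao bound [9], which is still used for localization under phase noise [10]. It treats all of the signal power as usable, even when the phase cannot be followed.

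We find that the usable power is $\rho^2=d^2-\mathrm{mmse}$, where mmse is the minimum mean-square error of reconstructing the signal. For any Gaussian wandering, the hybrid bound stays valid when the signal power is replaced by the recovered power (Theorem 1). Without any model of the spin, the Fisher matrix for the position is exactly $\rho_1^2G_1+\rho_2^2G_2$, where $G_j$ is the metric of the diurnal motion for the $j$th component (Theorem 2). If the phase and amplitude are arbitrary on each of $M$ days, then $\rho_j^2\ge d_j^4/(d_j^2+2M)$, and an explicit estimator reaches this value (Theorems 3 and 4). Thus the headline all-sky position accuracy of [1] hardly depends on the polynomial phase assumed there.

Several ingredients come from elsewhere. The splitting of the score in Sec. 4 is the conditional-score argument of semiparametric statistics [11]. Its analogues for antenna arrays are known for Gaussian and for phase-keyed sources [12, 13], and the estimator of Sec. 5.1 adapts the stochastic maximum likelihood method of [12]. Sidereal harmonics underlie the five-vector method [14], and a common polarization with free segment phases was proposed for detection by Cutler [15]. We also use the relation between mutual information and mmse [16] and the integrated Bochner identity [17].

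The results have limits. The exact matrix of Theorem 2 requires a reference track that follows the frequency to about 6 μHz. Attainment of the bounds is proved asymptotically. We do not treat the amplitude, the wobble angle or the proper motion. All numbers below come from formulae or from the tables of [1].

Section 2 defines the signal. Section 3 treats wandering of known law, and Sec. 4 treats wandering of unknown law. Section 5 gives estimators and confidence regions, and Sec. 6 compares the errors with those of [1]. Appendices A and B contain the longer proofs. Appendix C deals with signals that are only approximately narrow.

## 2 A model of the signal with a wandering phase

One or more detectors, labelled $X$, observe in stationary Gaussian noise for a time $T_o=NT_r$, where $T_r=2\pi/\Omega_r$ is the sidereal day. The phase at detector $X$ is

$$\Psi_X(t)=\chi(t)+k\,\mathbf n\cdot\mathbf r_X(t),\qquad k=2\pi f_o/c. \tag{1}$$

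Here $\mathbf n$ points to the star and $\mathbf r_X$ joins the center of the Earth to the detector. The geocentric phase $\chi$ is the sum of the spindown polynomial, the orbital Doppler term and a random function $\varphi(t)$. As in [1], spindown corrections to the diurnal term are dropped. We treat $k$ as a known constant. For $\varphi=0$ this is the phase of [1].

The component $j=1,2$ of the signal has phase $j\Psi_X$. We heterodyne it with $j\chi_{\rm ref}(t)$, where $\chi_{\rm ref}$ is any reference track chosen independently of the noise, and we whiten. The complex data are $y=s+\text{noise}$, with

$$s_{jX}(t)=w_{jX}(t)\,\xi_j(t),\qquad \xi_j(t)=d_j\exp\{ij[\chi(t)-\chi_{\rm ref}(t)]\}, \tag{2}$$

$$w_{jX}(t)=\frac{\sin\zeta_X}{\sqrt{S_X(jf_o)}}\,[A_ja_X(t)+B_jb_X(t)]\exp[ijk\,\mathbf n\cdot\mathbf r_X(t)]. \tag{3}$$

The functions $a_X,b_X$ are the beam-pattern functions of [2], which are trigonometric polynomials of degree 2 in $\Omega_rt$. The angle between the arms is $\zeta_X$, the noise spectral density is $S_X$, and the complex numbers $A_j,B_j$ describe the polarization. We call $w_j$ the *pattern* and $\xi_j$ the *carrier*. The pattern has period $T_r$.

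We write $\langle x,x'\rangle=T_o^{-1}\int_0^{T_o}\bar x\,x'\,dt$, summed over whichever of the labels $j,X$ are present, and $(x|x')=\Re\langle x,x'\rangle$. The variable $(x|\text{noise})$ is Gaussian with mean zero and variance $\|x\|^2$. We normalize $\|w_j\|=1$. Then $d_j$ is the signal-to-noise ratio of component $j$, and $d^2=d_1^2+d_2^2$.

A hat on a random quantity denotes its posterior mean at the true parameter values, so $\hat s=E[s|y]$. The *recovered power* is

$$\rho_j^2:=E\|\hat s_j\|^2=d_j^2-E\|s_j-\hat s_j\|^2,\qquad \rho^2:=\rho_1^2+\rho_2^2. \tag{4}$$

For a deterministic phase $\rho=d$.

## 3 Fisher information for wandering of known law

In this section only, the parameters enter through the phase alone. That is, the amplitudes are known and derivatives of the beam patterns are neglected, as in the usual form of the $\mathcal F$-statistic metric [3, 5]. Unknown amplitudes can only reduce the information. The data are a finite set of samples, and time averages of the data denote sums.

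### 3.1 A sharpened hybrid bound

Let $\theta$ be a coordinate along any direction in the space of position, frequency and spindowns, and put $u_X=\partial\Psi_X/\partial\theta$. We denote by $\Gamma(u)$ the Fisher information about $\theta$ after averaging the likelihood over $\varphi$.

Let $\varphi$ be a centered Gaussian process plus any independent random function, such as a sequence of glitches. Let $v(t)$ lie in the Cameron–Martin space of the Gaussian part, with norm $\|v\|_\varphi$. Shifting the process by $\theta v$ then multiplies its law by $\exp(\theta L-\theta^2\|v\|_\varphi^2/2)$, where $L$ is a centered Gaussian variable of variance $\|v\|_\varphi^2$. If the initial phase is uniformly distributed, a constant can be added to $v$ at no cost. Define

$$D(u):=\sum_{j,X}\frac{j^2}{T_o}\int_0^{T_o}u_X(t)^2\,E|\hat s_{jX}(t)|^2\,dt. \tag{5}$$

**Theorem 1.** *Let $K$ be multiplication by $ij(u_X-v)$ and let $C$ be the posterior covariance of $s$, both regarded as real matrices. At every signal-to-noise ratio,*

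$$\Gamma(u)=D(u-v)+\|v\|_\varphi^2-E\,\mathrm{Var}\big[(K\hat s|s)-L\,\big|\,y\big]-E\,\mathrm{tr}(KCK^TC). \tag{6}$$

*Both subtracted terms are nonnegative, and hence*

$$\Gamma(u)\le\inf_v\big\{D(u-v)+\|v\|_\varphi^2\big\}. \tag{7}$$

The proof is in Appendix A. For $\varphi=0$, Eq. (6) is the ordinary Fisher information for the phase parameters. The hybrid bound [9] is (7) with $|s|^2$ in place of $E|\hat s|^2$. By Jensen's inequality, (7) is never weaker.

The gain can be arbitrarily large. Take one component of constant amplitude, with independent uniform phases on $M$ equal blocks of whole days. Let $u$ be a diurnal sinusoid and put $v=0$. Then $K$ maps every possible signal to a vector orthogonal to all possible signals, so both subtracted terms in (6) vanish. The exact information is $\rho^2/d^2$ times the hybrid bound. The posterior of each phase is a von Mises distribution, which gives

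$$\frac{\rho^2}{d^2}=E\left[\frac{I_1(d|z|/\sqrt M)^2}{I_0(d|z|/\sqrt M)^2}\right]. \tag{8}$$

Here $z$ is complex Gaussian with mean $d/\sqrt M$ and unit variance in each real part. For $d^2\ll M$ the ratio (8) is asymptotic to $d^2/2M$.

### 3.2 Random walk in frequency

Let $\omega=\dot\varphi$ be a Brownian motion with variance $\sigma^2$ per unit time. Let its initial value be Gaussian with variance $\sigma_0^2$, and let the initial phase be uniform. Take for $v$ the orbital and polynomial part of $u$, so that $u-v$ is the diurnal part. Then

$$\|v\|_\varphi^2=\frac{\dot v(0)^2}{\sigma_0^2}+\frac1{\sigma^2}\int_0^{T_o}\ddot v^2dt,\qquad L=\frac{\dot v(0)\,\omega(0)}{\sigma_0^2}+\frac1{\sigma^2}\int_0^{T_o}\ddot v\,d\omega .$$

Let $\varsigma^2=\sup_tE\,\mathrm{Var}[\omega(t)|y]$ be the error of tracking the frequency. We claim that

$$\Big|\sqrt{\Gamma(u)}-\|v\|_\varphi\Big|\le\sqrt{D(u-v)}+\varsigma\left[\frac{|\dot v(0)|}{\sigma_0^2}+\frac{|\ddot v(0)|+|\ddot v(T_o)|+\int_0^{T_o}|v^{(3)}|\,dt}{\sigma^2}\right]. \tag{9}$$

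Indeed, by Appendix A the score is $\psi_1+\hat L$ with $E\psi_1^2\le D(u-v)$. Integrating $L$ by parts and using Minkowski's inequality bounds the rms value of $L-\hat L$ by the last term of (9). The triangle inequality then gives the claim.

For fixed $\Omega_oT_o$, where $\Omega_o$ is the orbital angular velocity, and a fixed number of spindowns, $\ddot v$ lies in a fixed finite-dimensional space of functions of $t/T_o$. The last term of (9) is then $\|v\|_\varphi$ times $O(\varsigma/\sigma\sqrt{T_o}+\varsigma/\sigma_0)$. So once the frequency is tracked to a small fraction of its total excursion, the information from the orbit is $\|v\|_\varphi^2$ and does not grow with the strength of the signal. This is the timing-noise floor of pulsar astrometry [18]. Equation (9) establishes it without assuming that the phase can be followed from cycle to cycle.

## 4 Estimation of the position without a model of the spin

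If nothing is assumed about the spin evolution, it can imitate any change of the orbital Doppler term. The position must then come from the patterns. From here on we keep their full dependence on $\mathbf n$, including that of the beam patterns. The amplitudes $A_j,B_j$ are unknown and independent for the two components, as in the $\mathcal F$-statistic [2].

### 4.1 Slow carriers

We call an $M$-dimensional complex space $\mathcal S$ of functions on $[0,T_o]$ *slow* if

$$\int_0^{T_o}\bar\xi\,\xi'\,e^{im\Omega_rt}dt=0\qquad\text{for all }\xi,\xi'\in\mathcal S\text{ and all integers }m\ne0. \tag{10}$$

There are two main examples.

- Functions that are constant on each of $M$ blocks of whole sidereal days. With $M=N$, the phase and amplitude are arbitrary on every day.
- The span of $M\le N$ consecutive Fourier modes $e^{2\pi imt/T_o}$. With $M=N$, the carrier is arbitrary within a band of width $1/T_r=11.6$ μHz.

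We let $(\xi_1,\xi_2)$ have any joint law on $\mathcal S\times\mathcal S$, with $d_j^2:=E\|\xi_j\|^2<\infty$. Appendix C relaxes the requirement that the carriers lie exactly in $\mathcal S$.

By (10) and a Fourier expansion, any two functions $g,g'$ of period $T_r$ satisfy

$$\langle g\xi,g'\xi'\rangle=\langle g,g'\rangle\langle\xi,\xi'\rangle. \tag{11}$$

Let $U_j(\mathbf n)$ be the space of all patterns (3), which we assume to be two-dimensional, and let $\Pi_j(\mathbf n)$ be the projector onto it. The signal lies in the space $V(\mathbf n)$ spanned by the products $g\xi$ with $g\in U_j(\mathbf n)$, $\xi\in\mathcal S$ and $j=1,2$. By (11), the projector $\mathcal P(\mathbf n)$ onto $V(\mathbf n)$ acts on products as $\mathcal P(g\xi)=(\Pi_jg)\xi$.

We use the sky coordinates $x=(\cos\delta\,\Delta\alpha,\Delta\delta)$. Differentiating $w_j=\Pi_jw_j$ gives $(\partial_a\Pi_j)w_j=(1-\Pi_j)\partial_aw_j$. Define

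$$(G_j)_{ab}:=\Re\big\langle(1-\Pi_j)\partial_aw_j,\,(1-\Pi_j)\partial_bw_j\big\rangle. \tag{12}$$

This is the sky part of the $\mathcal F$-statistic metric [3] for the diurnal motion alone. It does not depend on $T_o$ or on the carriers.

### 4.2 The Fisher matrix

Let $\Gamma_{\rm sky}$ be the Fisher matrix for $x$ after the other parameters have been eliminated. Thus $x^T\Gamma_{\rm sky}x$ is the least information along any direction in parameter space whose sky part is $x$. The law of the carriers may depend smoothly on all the parameters.

**Theorem 2.** *For every law of the carriers on a slow space, and at every signal-to-noise ratio,*

$$\Gamma_{\rm sky}\ge\Gamma_*:=\rho_1^2G_1+\rho_2^2G_2. \tag{13}$$

*Equality holds if the model allows $\mathbf n$ to vary while the law of the carriers is held fixed, as it does when the spin evolution is unrestricted.*

*Proof.* The likelihood ratio $\Lambda=E\exp[(s|y)-\tfrac12\|s\|^2]$ depends on the data only through $\mathcal Py$. The remainder $(1-\mathcal P)y$ is pure noise, independent of $(s,\mathcal Py)$.

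Differentiate $\ln\Lambda$ along a direction with sky part $x$. The change in the law of the carriers contributes a function of $\mathcal Py$. The change in the patterns contributes $E[(\dot s|y-s)\,|\,y]$, where $\dot s_j=\dot w_j\xi_j$. Split $\dot w_j$ into $\Pi_j\dot w_j$ and $f_j:=(1-\Pi_j)\dot w_j=x^a(\partial_a\Pi_j)w_j$. The first part again contributes a function of $\mathcal Py$. The score is therefore

$$\psi=\psi_\parallel(\mathcal Py)+\sum_j\big(f_j\hat\xi_j\,\big|\,(1-\mathcal P)y\big).$$

Given $\mathcal Py$, the sum is Gaussian with mean zero. By (11) its variance is $\sum_j\|f_j\|^2\|\hat\xi_j\|^2$. Hence

$$E\psi^2=E\psi_\parallel^2+\sum_j\rho_j^2\,x^TG_jx,$$

which proves (13). For equality, hold the law of the carriers fixed and change $A_j,B_j$ together with $\mathbf n$ so that $\Pi_j\dot w_j=0$. This preserves $\|w_j\|$ to first order and makes $\psi_\parallel=0$. ∎

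### 4.3 Dependence on the signal strength and on the detectors

Let $\mathcal D$ be the Kullback–Leibler divergence of the law of the data from that of pure noise. Let $\lambda_X$ be the latitude of detector $X$ and $R_E$ the radius of the Earth. Let $\nu_{jX}$ be the part of $\|w_j\|^2=1$ carried by the harmonics $e^{\pm2i\Omega_rt}$ of $A_ja_X+B_jb_X$. Put

$$\rho_{0j}^2:=\frac{d_j^4}{d_j^2+2M},\qquad \kappa_j^2:=(jkR_E)^2\sum_X\nu_{jX}\cos^2\lambda_X. \tag{14}$$

**Theorem 3.**

*(a) We have $\rho_{0j}^2\le\rho_j^2\le d_j^2$. The lower value is taken by independent isotropic Gaussian carriers.*

*(b) If some test detects the signal with probability $p_D$ at false alarm probability $p_F$, then*

$$\rho^2\ge2\mathcal D\ge2p_D\ln(1/p_F)-2\ln2. \tag{15}$$

*(c) We have $G_j\ge\frac14\kappa_j^2\,\mathrm{diag}(1,\sin^2\delta)$. The area of the error ellipse therefore obeys*

$$\Delta\Omega:=\frac{\pi}{\sqrt{\det\Gamma_*}}\le\frac{4\pi}{|\sin\delta|\,(\rho_1^2\kappa_1^2+\rho_2^2\kappa_2^2)}. \tag{16}$$

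*Proof.* (a) Projecting the data on $w_j\mathcal S$ gives $\xi_j$ plus noise of total variance $2M$. Multiply this by $d_j^2/(d_j^2+2M)$. The resulting estimate has mean-square error $2Md_j^2/(d_j^2+2M)$. The posterior mean does at least as well, and it equals this estimate in the Gaussian case. Now use (4).

(b) Scale the signal by $\sqrt\gamma$. Let $I(\gamma)$ be the mutual information between $s$ and the data, and let $\mathrm{mmse}(\gamma)$ be the minimum mean-square error for $s$. For any law of finite power, $I'(\gamma)=\frac12\mathrm{mmse}(\gamma)$, and mmse is nonincreasing [16]. Since $\mathcal D=\frac12d^2-I(1)$,

$$2\mathcal D=\int_0^1[d^2-\mathrm{mmse}(\gamma)]\,d\gamma\le\rho^2 .$$

The divergence cannot increase when the data are replaced by the outcome of the test. Thus

$$\mathcal D\ge p_D\ln\frac{p_D}{p_F}+(1-p_D)\ln\frac{1-p_D}{1-p_F}\ge p_D\ln\frac1{p_F}-\ln2 .$$

(c) In each detector, remove the factor $\exp(ijk\,\mathbf n\cdot\mathbf r_X)$. Every element of $U_j$ becomes a trigonometric polynomial of degree 2 in the hour angle $H$. So do the derivatives of the beam patterns. The derivative of the Doppler phase is a constant plus

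$$-jkR_E\cos\lambda_X\,(x^1\sin H+x^2\sin\delta\cos H).$$

Its product with the harmonics $\pm2$ of the pattern produces harmonics $\pm3$. No other term contains these, and they are orthogonal to $U_j$. Their total power is $\frac14\kappa_j^2[(x^1)^2+(x^2)^2\sin^2\delta]$. ∎

The factor 2 in $\rho^2\ge2\mathcal D$ is sharp, since equality holds for a deterministic carrier.

As an example, take one component at 1 kHz seen at Hanford, for which $jkR_E\cos\lambda=92$. If it is detectable with $p_D=0.9$ and $p_F=10^{-10}$, then $\rho^2\ge40$. For $\nu\ge0.4$ and $|\delta|\ge30^\circ$, Eq. (16) gives $\Delta\Omega<2\times10^{-4}$ sr, whatever the law of the carrier.

## 5 Attainment of the bounds

For a pattern $g$ of component $j$, define $Y_j[g]\in\mathcal S$ by $\langle\xi,Y_j[g]\rangle=\langle g\xi,y\rangle$ for all $\xi\in\mathcal S$. If $\|g\|=1$, then $Y_j[g]$ equals $\langle g,w_j\rangle\xi_j$ plus white noise.

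We write $\mathbf n_0$ for the true position. In the limits below the patterns are fixed, while $N$, $\mathcal S$ and the carriers may change. A component that carries a vanishing fraction of the recovered power is left out of the analysis.

### 5.1 An estimator that needs no model

Let

$$\mu_j(\mathbf n):=\max\big\{\|Y_j[g]\|^2:\ g\in U_j(\mathbf n),\ \|g\|=1\big\}. \tag{17}$$

This is the larger eigenvalue of a $2\times2$ Hermitian matrix $H_j(\mathbf n)$. Define $\hat{\mathbf n}$ as the maximizer of

$$F(\mathbf n):=\sum_j\phi(\mu_j(\mathbf n)),\qquad \phi(\mu):=\int_0^\mu\Big(1-\frac{2M}{\mu'}\Big)_+d\mu'. \tag{18}$$

The maximum is taken over a compact region $\Theta$ that contains $\mathbf n_0$ in its interior and lies within one open celestial hemisphere. We assume that the signal is seen by a detector that is not at a pole.

**Theorem 4.** *Let the carriers be arbitrary elements of $\mathcal S$ with norms $d_j$. Suppose that $\rho_0^2:=\sum_j\rho_{0j}^2\to\infty$, that $\rho_{0j}^2/\rho_0^2\to\beta_j>0$, and that $G:=\sum_j\beta_jG_j$ is nonsingular. Then $\rho_0(\hat{\mathbf n}-\mathbf n_0)$ converges in law to a centered Gaussian with covariance $G^{-1}$.*

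The proof is in Appendix B. The estimator uses no knowledge of the amplitude, the polarization or the law of the carriers. Its asymptotic covariance is $(\sum_j\rho_{0j}^2G_j)^{-1}$. By Theorems 2 and 3(a), this is the Cramér–Rao bound for the least favorable law. If $d_j^2\gg M$, it is also the bound for every other law. The signal-to-noise ratio per day may tend to zero, provided that $d_j^4/M\to\infty$.

For block-constant carriers, $\mathrm{tr}\,H_j$ is the semicoherent statistic $\sum2\mathcal F$ evaluated along the reference track. For one component, Appendix B shows that its maximizer has asymptotic covariance

$$\frac{d^2+2M}{d^4}\,G^{-1}+\frac{2M}{d^4}\,G^{-1}G'G^{-1}, \tag{19}$$

where $G'$ is the matrix (12) for the unit pattern in $U_j$ orthogonal to $w_j$. The estimator (18) removes the second term. When $G'=G$ and $d^2\ll M$, this halves the area of the error ellipse.

### 5.2 Confidence regions

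At each trial position, form any estimate $\tilde s\in V(\mathbf n)$ from $\mathcal P(\mathbf n)y$, and put $\tau_a=(\partial_a\mathcal P)\tilde s$. These two vectors are orthogonal to $V(\mathbf n)$. Let $Q(\mathbf n)$ be the squared length of the projection of $y$ on their real span, and let $\mathcal R=\{\mathbf n:Q(\mathbf n)\le Q_0\}$.

One choice is the *Bayes rule*. It uses the unit patterns $g_j(\mathbf n)$ of an assumed polarization and an assumed law of the carriers. It sets $\tilde s_j=g_j\eta_j$, where $\eta_j$ is the posterior mean of $\xi_j$ computed as if $(Y_1[g_1],Y_2[g_2])$ were $(\xi_1,\xi_2)$ plus noise.

**Theorem 5.**

*(a) For every rule, every polarization and all carriers in $\mathcal S$, the region $\mathcal R$ contains $\mathbf n_0$ with probability at least $1-e^{-Q_0/2}$.*

*(b) Use the Bayes rule with the true polarization and law, and let that law be invariant under a constant phase rotation of either carrier. Suppose that $\rho^2/d\to\infty$, that $\rho_j^2/\rho^2\to\beta_j>0$, and that $G=\sum_j\beta_jG_j$ is nonsingular. Suppose also that, in probability,*

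$$\|\hat\xi_j\|^2/\rho_j^2\to1,\qquad\langle\hat\xi_j,\xi_j\rangle/\rho_j^2\to1. \tag{20}$$

*Then for every fixed $x$, with $Z$ a standard Gaussian vector in the plane,*

$$\Pr(\mathbf n_0+x/\rho\in\mathcal R)\to\Pr\big(|Z-G^{1/2}x|^2\le Q_0\big). \tag{21}$$

Part (a) follows because, given $\mathcal P(\mathbf n_0)y$, the vectors $\tau_a$ are fixed and see only noise. Thus $Q(\mathbf n_0)$ is a $\chi^2$ variable with at most two degrees of freedom. Part (b) is proved in Appendix B.

The integral of the right-hand side of (21) over $x$ is $\pi Q_0/\sqrt{\det G}$. Near the source, the expected area of $\mathcal R$ is therefore asymptotically $Q_0\Delta\Omega$, the area of the Fisher ellipse of Theorem 2. This is a local statement, and $\mathcal R$ may also have distant pieces.

Both ratios in (20) have mean 1. They converge for the block model of Eq. (8) as $M\to\infty$ at fixed $d^2/M$, by the law of large numbers. They also converge for any law with $\|\xi_j\|=d_j$ and $d_j^2\gg M$, because the mmse is at most $2M$.

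## 6 Wandering phase vs. polynomial phase

Table 4 of [1] refers to their linear model I. This has one component of constant amplitude, and the sky parameters are $\alpha_1,\alpha_2$. Its diurnal phase is

$$\frac{2\pi R_E\cos\lambda}{c}\,\big[\alpha_1\cos\varepsilon\sin(\phi_r+\Omega_rt)+\alpha_2\cos(\phi_r+\Omega_rt)\big],$$

where $\varepsilon$ is the obliquity of the ecliptic. The proof of Theorem 2 applies unchanged, with a one-dimensional space of patterns. It gives

$$\sigma(\alpha_2)=\cos\varepsilon\;\sigma(\alpha_1)=\frac{c}{\sqrt2\,\pi R_E\cos\lambda\;\rho}. \tag{22}$$

A position error also enters the barycentric frequency and spindowns, through the orbital term $(R_{ES}/c)[\alpha_1\sin(\phi_o+\Omega_ot)+\alpha_2\cos(\phi_o+\Omega_ot)]$, with $R_{ES}=1$ AU. Differentiating this term $l+1$ times gives the error that the position induces in $f_o^{(l)}$. The table lists the results for Hanford, with $\phi_o=0.123$ as in [1].

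| Parameter | No spin model, $\rho\times$ error | Four spindowns and 120 days [1], $d\times$ error |
|---|---|---|
| $\alpha_1$ (s$^{-1}$) | 16.8 | 17 |
| $\alpha_2$ (s$^{-1}$) | 15.4 | 8.7 |
| $f_o$ (s$^{-1}$) | $1.7\times10^{-3}$ | $1.6\times10^{-3}$ |
| $f_o^{(1)}$ (s$^{-2}$) | $3.0\times10^{-10}$ | $1.7\times10^{-10}$ |
| $f_o^{(2)}$ (s$^{-3}$) | $6.6\times10^{-17}$ | $6.5\times10^{-17}$ |
| $f_o^{(3)}$ (s$^{-4}$) | $1.2\times10^{-23}$ | $6.4\times10^{-24}$ |
| $f_o^{(4)}$ (s$^{-5}$) | $2.6\times10^{-30}$ | $2.5\times10^{-30}$ |

The last five entries of the middle column contain only the part induced by the position. The error of the geocentric derivative must be added, and it depends on how rough the phase is. For a polynomial phase, Table 5 of [1] shows it to be smaller by a factor of about 20 or more.

The median signal-to-noise ratio in [1] for the initial Hanford detector is $d=96$. With $M=120$, Theorem 3(a) gives $\rho^2\ge0.97\,d^2$. The product $\sigma(\alpha_1)\sigma(\alpha_2)$ is then at most about 1.8 times the value found in [1], although the phase is now arbitrary on every day.

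For old stars with only two spindowns, the polynomial model extracts far more from the orbit than Eq. (22) provides. Equations (7) and (9) then determine how much of that advantage can survive timing noise.

## Appendix A. Proof of Theorem 1

Identify the data space with a Euclidean space, and let $\mathcal N$ be the standard Gaussian density. Move the shift $\theta v$ from the deterministic phase into $\varphi$. The density of the data becomes

$$p_\theta(y)=E\big[e^{\theta L-\theta^2\|v\|_\varphi^2/2}\,\mathcal N(y-s_\theta)\big],\qquad \partial_\theta s_\theta|_{\theta=0}=Ks .$$

Put $p=p_0$ and $m(y)=K\hat s$. The score at $\theta=0$ is

$$\psi=\psi_1+\hat L,\qquad\psi_1=-\frac{\mathrm{div}(pm)}{p}.$$

Differentiating Bayes' formula gives

$$\nabla\ln p=\hat s-y,\qquad\nabla\hat s=C,\qquad\nabla\hat L=b:=\mathrm{Cov}(s,L|y).$$

The signal is bounded. Hence these functions and their derivatives grow at most exponentially, while $p$ has Gaussian tails. Integration by parts is therefore allowed, and $E[\psi_1h]=E[m\cdot\nabla h]$ for the functions $h$ used below.

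Taking $h=\hat L$ gives $E[\psi_1\hat L]=E[m\cdot b]$. Taking $h=\psi_1=-\partial_lm_l-m_l\partial_l\ln p$ gives

$$E\psi_1^2=-E[m_i\partial_i\partial_lm_l]-E[m_i(\partial_im_l)\partial_l\ln p]-E[m_im_l\partial_i\partial_l\ln p].$$

In the first term, integrate $\partial_l$ by parts. This produces $E[(\partial_lm_i)(\partial_im_l)]$ and a term that cancels the second term. Now $\nabla m=KC$, and the Hessian of $\ln p$ is $C-1$. Also $K^T=-K$ and $E|m|^2=D(u-v)$. Therefore

$$E\psi_1^2=D(u-v)-E[m\cdot Cm]-E\,\mathrm{tr}(KCK^TC). \tag{A1}$$

The trace is the squared Frobenius norm of $C^{1/2}KC^{1/2}$, so it is nonnegative. Finally,

$$E\hat L^2=\|v\|_\varphi^2-E\,\mathrm{Var}[L|y],\qquad \mathrm{Var}[m\cdot s-L\,|\,y]=m\cdot Cm-2m\cdot b+\mathrm{Var}[L|y].$$

Substituting these in $\Gamma=E\psi_1^2+2E[\psi_1\hat L]+E\hat L^2$ gives (6). ∎

## Appendix B. Proofs of the asymptotic results

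### B.1 Theorem 4

*Uniform approximation.* Cover $\Theta$ by finitely many charts, each with a smooth orthonormal basis of $U_j(\mathbf n)$. Let $z_j(\mathbf n)$ be the coordinate vector of $\Pi_j(\mathbf n)w_j$. Then

$$H_j=d_j^2\,z_jz_j^\dagger+2M\,\mathbf 1+\mathcal E_j .$$

The entries of $\mathcal E_j$ are centered linear and quadratic forms in the noise. They and their derivatives up to fourth order have second moments $O(d_j^2+M)$. By the Sobolev inequality in two dimensions, $\mathcal E_j$ and its first two derivatives are uniformly $O_P(d_j+\sqrt M)$. This is $o_P(d_j^2)$, because $\rho_{0j}\to\infty$. Hence, uniformly on $\Theta$,

$$\frac{\mu_j(\mathbf n)-2M}{d_j^2}=q_j(\mathbf n)+o_P(1),\qquad q_j(\mathbf n):=\|\Pi_j(\mathbf n)w_j\|^2. \tag{B1}$$

Near $\mathbf n_0$ the larger eigenvalue is simple, so (B1) also holds for the first two derivatives. There $q_j=1-x^TG_jx+O(|x|^3)$.

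*Consistency.* If $q_j(\mathbf n)=1$, then $\exp[ijk(\mathbf n-\mathbf n_0)\cdot\mathbf r_X(t)]$ is a rational function of $e^{i\Omega_rt}$ for every detector that sees the signal. For a detector not at a pole, this exponential has an essential singularity unless $\mathbf n$ and $\mathbf n_0$ have the same equatorial projection. Within one hemisphere, this forces $\mathbf n=\mathbf n_0$.

The function $q\mapsto\phi(2M+d_j^2q)$ has derivative $d_j^4q/(d_j^2q+2M)$ for $q\ge0$, and zero for $q<0$. The derivative is at least $q\rho_{0j}^2$ on $[0,1]$ and at most $2\rho_{0j}^2$ for $q\le2$. By (B1), uniformly on $\Theta$,

$$F(\mathbf n_0)-F(\mathbf n)\ge\sum_j\rho_{0j}^2\Big[\tfrac12\big(1-q_j(\mathbf n)^2\big)-o_P(1)\Big].$$

Compactness now gives $\hat{\mathbf n}\to\mathbf n_0$ in probability.

*Hessian.* On any shrinking neighborhood of $\mathbf n_0$ we have

$$\phi'(\mu_j)=\frac{d_j^2\,[1+o_P(1)]}{d_j^2+2M},\qquad\partial\mu_j=o_P(d_j^2),\qquad\partial^2\mu_j=-2d_j^2G_j+o_P(d_j^2).$$

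Since $\phi''=2M/\mu^2$, the term $\phi''\,\partial\mu_j\,\partial\mu_j$ is $o_P(\rho_{0j}^2)$. Thus $\partial^2F=-2\rho_0^2[G+o_P(1)]$.

*Gradient.* Let $g_j$ be the maximizer in (17) at $\mathbf n_0$. By the approximation of $H_j$ above, $g_j\to w_j$ in probability, up to a phase. First-order perturbation of the eigenvalue gives

$$\partial_aF(\mathbf n_0)=2(\tau_a|y),\qquad\tau_a=\sum_j[(\partial_a\Pi_j)g_j]\,\eta_j,\qquad\eta_j=\phi'(\mu_j)\,Y_j[g_j].$$

The $\tau_a$ depend only on $\mathcal Py$ and are orthogonal to $V(\mathbf n_0)$. Given $\mathcal Py$, the vector $(\tau_a|y)$ is therefore centered Gaussian with covariance $(\tau_a|\tau_b)$. Since $\|\eta_j\|^2=\phi'(\mu_j)^2\mu_j=\rho_{0j}^2[1+o_P(1)]$, this covariance is $\rho_0^2[G+o_P(1)]$. Expanding the equation $\partial F(\hat{\mathbf n})=0$ about $\mathbf n_0$ completes the proof. ∎

For Eq. (19), repeat the argument with $\mathrm{tr}\,H_j$ in place of $F$. The Hessian is $-2d^2[G+o_P(1)]$. The gradient is $2(\tau_a|y)$ with $\tau_a=(\partial_a\mathcal P)\mathcal Py$. In the basis formed by $w_j$ and the orthogonal pattern, $H_j=\mathrm{diag}(d^2+2M,\,2M)+o_P(d^2)$. Hence $(\tau_a|\tau_b)=(d^2+2M)G+2MG'+o_P(d^2)$, and (19) follows.

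### B.2 Theorem 5(b)

Put $\mathbf n=\mathbf n_0+x/\rho$. By phase invariance, the rule does not depend on the phase of $g_j(\mathbf n)$. Choose this phase so that $\gamma_j=\langle g_j,w_j\rangle>0$. Then $\|g_j-w_j\|=O(1/\rho)$ and $1-\gamma_j=\frac12\|g_j-w_j\|^2=O(1/\rho^2)$.

The input of the rule is $\gamma_j\xi_j$ plus noise. Two white Gaussian laws whose means differ by a vector of length $\ell$ are within $\ell/\sqrt{2\pi}$ in total variation. So the joint law of the carriers and the input is within $O(d/\rho^2)=o(1)$ of the law with $\gamma_j=1$. Therefore (20) holds with $\eta_j$ in place of $\hat\xi_j$.

We have $\tau_a=\sum_j[(\partial_a\Pi_j)g_j]\eta_j$, and so $(\tau_a|\tau_b)/\rho^2\to G_{ab}$ in probability. The pattern $(\partial_a\Pi_j)g_j$ is orthogonal to $U_j(\mathbf n)$, and

$$[1-\Pi_j(\mathbf n)]w_j=-\rho^{-1}x^b(\partial_b\Pi_j)w_j+O(\rho^{-2}).$$

By (11) and (20),

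$$\frac{(\tau_a|s)}{\rho}=\frac1\rho\sum_j\Re\big[\langle(\partial_a\Pi_j)g_j,w_j\rangle\langle\eta_j,\xi_j\rangle\big]\to-(Gx)_a$$

in probability. Given $s$ and $\mathcal P(\mathbf n)y$, the vector $(\tau_a|y)$ is Gaussian with mean $(\tau_a|s)$ and covariance $(\tau_a|\tau_b)$. Hence $Q(\mathbf n)$ converges in law to a $\chi^2_2$ variable with noncentrality $x^TGx$. This is (21). ∎

## Appendix C. Carriers with power outside the slow space

Let $\xi_j^{\rm out}$ be the part of the carrier orthogonal to $\mathcal S$, and put $\ell^2=\sum_j\|w_j\xi_j^{\rm out}\|^2$. A trigonometric polynomial of degree 2 has five terms, so $\sum_X|w_{jX}(t)|^2\le5$. Thus $\ell^2\le5\sum_j\|\xi_j^{\rm out}\|^2$.

Removing $\xi_j^{\rm out}$ changes the law of the data by at most $E\ell/\sqrt{2\pi}$ in total variation. Theorems 4 and 5(b) therefore remain true when $E\ell\to0$, with $d_j$ and $\rho_j$ referring to the parts in $\mathcal S$.

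For fixed $\ell$, the variable $Q(\mathbf n_0)$ is conditionally a noncentral $\chi^2$ with noncentrality at most $\ell^2$. For $\ell\le\sqrt{Q_0}$, the coverage in Theorem 5(a) is then at least $1-\exp[-(\sqrt{Q_0}-\ell)^2/2]$.

For the Fourier band, a smooth carrier can have power outside $\mathcal S$ merely because its values at the two ends differ. A window $0\le W(t)\le1$ removes this effect. Replace the data by

$$Wy+(1-W^2)^{1/2}\times(\text{independent artificial white noise}).$$

The new data obey the same model with carriers $W\xi_j$. For carriers of constant modulus, $d_j^2$ is multiplied by the time average of $W^2$. Let $\mathcal S$ consist of the $N$ lowest Fourier modes, and let $W\xi_j$ extend to an $r$ times continuously differentiable function of period $T_o$. Parseval's identity gives

$$\|(W\xi_j)^{\rm out}\|\le(T_r/\pi)^r\,\|(W\xi_j)^{(r)}\| .$$

For a smooth phase and window, the leakage therefore falls faster than any power of their time scale measured in days.
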